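# Maximal $L^q$-regularity for fractional and viscous Hamilton–Jacobi equations: the exact range of exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve P.-L. Lions' maximal regularity problem on the torus for $(-\Delta)^su+|\nabla u|^\gamma=f$ and for its parabolic version, for all $s\in(1/2,1]$, $\gamma>1$ and $1<q<\infty$. The stationary estimate holds exactly above the scaling exponent. The parabolic estimate holds above its scaling exponent and fails below it. At that exponent it holds if and only if $\gamma\ge 2s$, with no smallness or equi-integrability assumption.

## 1. Introduction

Let $N\ge1$, $s\in(1/2,1]$, $\gamma>1$ and $1<q<\infty$. Put $\sigma=2s$, $L=(-\Delta)^s$, $P_t=e^{-tL}$ and $\mathbb T=\mathbb R^N/\mathbb Z^N$. Let
$$[u_0]_q=\|LP_tu_0\|_{L^q(\mathbb T\times(0,\infty))}$$
be the usual trace seminorm, that of $B^{\sigma-\sigma/q}_{q,q}$. The maximal regularity problem asks when the following statements hold.

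**(E$_q$)** For every $M$ there is $K$ such that, if $u\in C^\infty(\mathbb T)$ and $f:=Lu+|\nabla u|^\gamma$ satisfies $\|f\|_q\le M$, then $\|Lu\|_q+\||\nabla u|^\gamma\|_q\le K$.

**(P$_q$)** For every $M,T$ there is $K$ such that, if $u\in C^\infty(\mathbb T\times[0,T])$ and $f:=u_t+Lu+|\nabla u|^\gamma$ satisfy $\|f\|_q+[u(0)]_q\le M$, then $\|u_t\|_q+\|Lu\|_q+\||\nabla u|^\gamma\|_q\le K$.

Both statements extend to strong solutions by mollification. The sign of the gradient term is immaterial. With $\gamma'=\gamma/(\gamma-1)$, set
$$\theta=\frac{\sigma-1}{\gamma-1},\qquad \beta=1-\theta=\sigma-\gamma\theta,\qquad q_E=\frac N{(\sigma-1)\gamma'},\qquad q_P=\frac{N+\sigma}{(\sigma-1)\gamma'}.$$
Note that $\gamma\theta=(\sigma-1)\gamma'$. The scaling $u\mapsto r^{-\beta}u(rx,r^\sigma t)$ preserves the equations, and $q_E,q_P$ are the critical exponents for $f$.

### Previous results

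*The Laplacian, stationary case.* Lions conjectured (E$_q$) for $q>q_E$. Cirant and Goffi [5] proved it for $q>\max(q_E,2)$ and described counterexamples for $q\le q_E$. See [7,10] for local versions, and [12] for the endpoint under an additional compactness assumption on $f$.

*The Laplacian, parabolic case.* The range $q>q_P$ was reached in [6] for subquadratic growth and by Cirant [4] for $\gamma>2$. Endpoint estimates are known for equi-integrable families of sources. For $\gamma>2$ this is the recent theorem of Kong and Zeng [13], whose interior bound also depends on $\|u\|_\infty$. Cirant [4] left open whether maximal regularity fails below $q_P$, and whether there are universal bounds, independent of $\|u\|_\infty$.

*The fractional Laplacian.* To our knowledge the best result is Goffi's [9]. He proves (P$_q$) in the two ranges
$$\frac{N+6s-2}{N+2s}<\gamma\le2s,\quad q>q_P,\qquad\text{and}\qquad 2s<\gamma<\frac s{1-s},\quad q>\frac{(N+2s)(\gamma-1)}{2s-(2-2s)\gamma}.$$
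The last threshold exceeds $q_P$ and tends to infinity as $\gamma\to s/(1-s)$. Sharpness and the stationary problem are left open there. Stationary Lipschitz estimates for Lipschitz data are proved in [3].

### New results

**Theorem A.** Let $N\ge1$, $s\in(1/2,1]$, $\gamma>1$ and $1<q<\infty$.

1. (E$_q$) holds if and only if $q>q_E$.
2. (P$_q$) holds if and only if either $q>q_P$, or $q=q_P$ and $\gamma\ge2s$.
3. When (P$_q$) holds and $0<t_0<T$, the three norms on $\mathbb T\times(t_0,T)$ are bounded in terms of $\|f\|_q,t_0,T,N,s,\gamma,q$ alone.

This settles the fractional problem. For $s=1$, part 2 removes equi-integrability from the endpoint theorem of [13] and gives the counterexamples asked for in [4]. Part 3 gives universal bounds on the torus. We treat only the model Hamiltonian, whereas some of the cited results are local or allow $x$-dependence.

The positive half of part 1 follows from a pointwise estimate. Let $\mathcal M$ denote the centred Hardy–Littlewood maximal operator.

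**Theorem B.** Let $p>\max(1,q_E)$ and $\nu>0$. Let $u\in C^2(\mathbb R^N)$ have bounded first and second derivatives, and put $f=\nu Lu+|\nabla u|^\gamma$. Then
$$|\nabla u|^\gamma\le C\,(\mathcal M|f|^p)^{1/p}\quad\text{everywhere},\qquad C=C(N,s,\gamma,p).$$
Hence, for $\max(1,q_E)<q\le\infty$, on $\mathbb R^N$ and on $\mathbb T$,
$$\nu\|Lu\|_q+\||\nabla u|^\gamma\|_q\le C(N,s,\gamma,q)\|f\|_q .$$

### Method

Our starting point is the argument that Quaas and Rodríguez [17], following Souplet [18], use to prove loss of boundary conditions for $u_t+Lu=|\nabla u|^\gamma$. They test the equation against a positive weight, the principal eigenfunction, and move $L$ onto the weight. Hölder's and Poincaré's inequalities then give a closed superlinear inequality.

We run this argument with a family of rescaled weights. Across spatial scales it controls the nonlocal tail of any subsolution (Lemma 1), which leads to a Liouville theorem and to Theorem B. It also produces the counterexamples in §6.2 and §6.4. The parabolic estimates use barriers at the critical exponent $\beta$, which is the $\beta^*$ of [17].

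We also borrow the blow-up and Liouville scheme of [7], the doubling device of [16], and ideas of Coifman–Rochberg [8] and Hedberg [11]. The moving translation in Lemma 4 is a comparison form of the bending of trajectories in [4].

## 2. Linear tools

Constants $C$ depend only on $N,s,\gamma$ and the Lebesgue exponents. Fix an even probability density $\chi\in C_c^\infty(B_1)$, positive on $\overline B_{1/2}$, and put $\chi_R=R^{-N}\chi(\cdot/R)$. We write $\langle h\rangle_R$ for the average of $h$ over $B_R$, and $\bar h$ for its average over $\mathbb T$. Let $L^1_\sigma=L^1(\mathbb R^N,(1+|x|)^{-N-\sigma}dx)$.

The kernel $k_t=t^{-N/\sigma}k_1(t^{-1/\sigma}\cdot)$ of $P_t$ is smooth, positive and radially decreasing. It satisfies (see [2] for $s<1$)
$$k_1\le C(1+|x|)^{-N-\sigma},\qquad |\nabla k_1|\le C|x|(1+|x|)^{-N-\sigma-2},\qquad|\nabla k_1|\le Ck_2 .$$
If $w$ has bounded first and second derivatives, then $\nabla w=\nabla P_{r^\sigma}w+\int_0^{r^\sigma}\nabla k_t*Lw\,dt$. Consequently
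$$|\nabla w|\le|\nabla P_{r^\sigma}w|+Cr^{\sigma-1}\mathcal M(Lw)\qquad(r>0),\tag{1}$$
$$\nabla w=k_1*\nabla w+\mathcal K*Lw,\qquad |\mathcal K(x)|\le C\min(|x|^{\sigma-1-N},|x|^{-N-\sigma-1}).\tag{2}$$
Here $\mathcal K=\int_0^1\nabla k_t\,dt$ is continuous off the origin. Its symbol is $i\xi|\xi|^{-\sigma}(1-e^{-|\xi|^\sigma})$, so convolution with $\mathcal K$ gains $\sigma-1$ derivatives in Hölder–Zygmund spaces.

On $\mathbb T$, for $q\le m\le\infty$ and $d=\frac N\sigma(\frac1q-\frac1m)$,
$$\|P_t\|_{q\to m}\le Ct^{-d}\quad(t\le4),\qquad \|\nabla P_t\|_{q\to m}\le Ce^{-ct}t^{-d-1/\sigma}\quad(t>0).\tag{3}$$
Linear maximal regularity [14] gives, with $C$ independent of $T$,
$$\|w_t\|_q+\|Lw\|_q+[w(T)]_q\le C\big([w(0)]_q+\|w_t+Lw\|_q\big)\quad\text{on }\mathbb T\times(0,T).\tag{4}$$
The trace term is obtained by continuing $w$ past $T$ with zero source. We also use the identity
$$u_0=P_{2t}u_0+2\int_0^tP_a(LP_au_0)\,da.\tag{5}$$

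Let $q\ge q_P$ and $\vartheta=\frac{\sigma-1}\sigma(1-q_P/q)\ge0$. By (3),
$$\|\nabla P_t\|_{q\to\gamma q}\le Ce^{-ct}t^{\vartheta-1+1/(q\gamma')}.\tag{6}$$
Combine Duhamel's formula, (5) with $t\to\infty$, and the Hardy–Littlewood–Sobolev inequality in time. For $T\le1$ this gives
$$\|\nabla w\|_{L^{\gamma q}(\mathbb T\times(0,T))}\le C[w(0)]_q+CT^\vartheta\|w_t+Lw\|_q.\tag{7}$$

**Maximum principle.** Suppose $y,\nabla y$ are continuous on $\mathbb T\times[t_0,t_1]$ and $y_t+Ly\le b|\nabla y|$ in distributions, for a constant $b$. Then $\max y(t)$ is nonincreasing. Indeed, mollifications of $y$ satisfy the inequality up to a uniform error $o(1)$. At their spatial maxima the gradient vanishes and $L$ is nonnegative.

## 3. The stationary equation

**Lemma 1.** Let $v\in W^{1,\gamma}_{loc}(\mathbb R^N)\cap L^1_\sigma$ satisfy $Lv+|\nabla v|^\gamma+F\le\lambda$ in distributions, where $0\le F\in L^1_{loc}$ and $\lambda\ge0$ is a constant. Then the average of $|\nabla v|^\gamma+F$ over any ball of radius $R$ is at most $C(\lambda+R^{-\gamma\theta})$.

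*Proof.* Centre the ball at $0$ and test against $\chi_{2R}$:
$$\langle|\nabla v|^\gamma+F\rangle_R\le C(\lambda+I(R)),\qquad I(R)=\Big|\int v\,L\chi_{2R}\Big|.\tag{8}$$
We have $|L\chi_{2R}|\le C(R+|x|)^{-N-\sigma}$ and $v\in L^1_\sigma$. So (8) shows that
$$S(R)=\sup_{\rho\ge R}\langle|\nabla v|^\gamma\rangle_\rho^{1/\gamma}$$
is finite. Poincaré's and Hölder's inequalities on dyadic balls give
$$\big\langle|v-\langle v\rangle_R|\big\rangle_{2^jR}\le C2^jR\,S(R)\qquad(j\ge0).\tag{9}$$
Since $\int L\chi_{2R}=0$ and $\sigma>1$,
$$I(R)\le C\sum_{j\ge0}(2^jR)^{1-\sigma}S(R)\le CR^{1-\sigma}S(R).$$
Use this in (8) for all radii $\rho\ge R$ to get $S(R)^\gamma\le C\lambda+CR^{1-\sigma}S(R)$. By Young's inequality, $S(R)^\gamma$ and then $I(R)$ are at most $C(\lambda+R^{-\gamma\theta})$. Now (8) gives the claim. ∎

We record a consequence of (9). Suppose $\langle v_n\rangle_1=0$ and $\langle|\nabla v_n|^\gamma\rangle_R\le C$ for all $R\ge1$. Then $\langle|v_n|\rangle_R\le CR$ for $R\ge1$. So convergence $v_n\to v$ in $L^1_{loc}$ implies convergence in $L^1_\sigma$, and $Lv_n\to Lv$ in distributions.

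The next result goes back to Lions [15] for classical solutions with $s=1$. For $s<1$, Biswas, Quaas and Topp [1] prove Liouville theorems for viscosity solutions under pointwise growth hypotheses. We need one for Sobolev solutions with no pointwise bound.

**Proposition 2.** Let $m>\gamma\max(1,q_E)$. Every distributional solution $v\in W^{1,m}_{loc}(\mathbb R^N)\cap L^1_\sigma$ of $Lv+|\nabla v|^\gamma=0$ is constant.

*Proof.* **Regularity.** By Lemma 1, the integrals of $|\nabla v|^\gamma$ over unit balls are bounded by a universal constant. Apply (2) to mollifications of $v$ and pass to the limit:
$$\nabla v=k_1*\nabla v-\mathcal K*|\nabla v|^\gamma.\tag{10}$$
The first term is bounded, and so is the contribution of $\mathcal K$ outside $B_1$. Young's convolution inequality therefore gives $\nabla v\in L^{\tilde m}_{loc}$ whenever
$$\frac1{\tilde m}>\frac\gamma m-\frac{\sigma-1}N.$$
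Since $m>N/\theta$, the right side is less than $1/m$, by an amount that increases with $m$. After finitely many steps $\nabla v\in L^\infty_{loc}$.

Split $|\nabla v|^\gamma$ in (10) into its parts inside and outside $B_2(x)$. This shows that $\nabla v$ is continuous, with a modulus on $B_1(x)$ depending only on $\sup_{B_2(x)}|\nabla v|$.

**Rescaling.** Suppose $\nabla v\not\equiv0$. Let $x_n$ maximize $(n-|x|)^\theta|\nabla v(x)|$ on $\overline B_n$. Put $r_n=|\nabla v(x_n)|^{-1/\theta}$ and $D_n=(n-|x_n|)/r_n$, so that $D_n\to\infty$. The functions $v_n(y)=r_n^{-\beta}v(x_n+r_ny)-c_n$, normalized by $\langle v_n\rangle_1=0$, solve the same equation. They satisfy
$$|\nabla v_n(0)|=1,\qquad|\nabla v_n(y)|\le(1-|y|/D_n)^{-\theta}\quad(|y|<D_n).$$
By the first step and Lemma 1, a subsequence converges in $C^1_{loc}\cap L^1_\sigma$ to a solution $w$. Here $|\nabla w|\le1$, and $e=\nabla w(0)$ is a unit vector.

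**Rigidity.** The map $\xi\mapsto|\xi|^\gamma$ has a locally Hölder gradient. Iterating (10) in Hölder spaces therefore gives $\nabla w\in C^{\sigma+a}$ for some $a>0$. Hence $z=\partial_ew$ is a classical solution of
$$Lz+\gamma|\nabla w|^{\gamma-2}\nabla w\cdot\nabla z=0,$$
and it attains its global maximum $1$ at $0$. If $s<1$, then $Lz(0)=0$, which forces $z\equiv1$. If $s=1$, Hopf's strong maximum principle gives the same conclusion. Thus $\nabla w\equiv e$, which contradicts the equation. ∎

**Proof of Theorem B.** Fix $r$ with $\max(1,q_E)<r<p$. The function $F=(\mathcal M|f|^p)^{1/p}$ satisfies
$$\langle F^r\rangle_R\le CF(0)^r\qquad\text{for all }R>0.\tag{11}$$
To see this, as in [8], apply Kolmogorov's inequality to $|f|^p1_{B_{2R}}$. On $B_R$, the maximal function of the remaining part is at most $CF(0)^p$.

Suppose the theorem fails. Then there are $u_n,\nu_n,f_n$ and numbers $\varepsilon_n>0$ such that the finite quantities
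$$\Lambda_n=\sup\frac{|\nabla u_n|^\gamma}{F_n+\varepsilon_n}$$
tend to infinity. Choose $x_n$ where the quotient is at least $\Lambda_n/2$.

The substitution $u\mapsto a\,u(x_n+b\,\cdot)$ multiplies $|\nabla u|^\gamma$ and $f$ by $(ab)^\gamma$, and multiplies $\nu$ by $(ab)^{\gamma-1}b^{1-\sigma}$. Rescaling $\varepsilon_n$ too, we may assume $x_n=0$, $\nu_n=1$ and $|\nabla u_n(0)|=1$. Then $\Lambda_n(F_n(0)+\varepsilon_n)\le2$. With (11), this gives
$$\langle|\nabla u_n|^{\gamma r}\rangle_R\le C,\qquad\langle|f_n|^p\rangle_R\le(2/\Lambda_n)^p,\qquad\langle|Lu_n|\rangle_R\le C\qquad\text{for all }R>0.\tag{12}$$

By (2), $(\nabla u_n)$ is precompact in $L^1_{loc}$, because the kernels are integrable and (12) makes the tails uniformly small. Since $r>1$, it is precompact in $L^\gamma_{loc}$. After subtracting constants, a subsequence of $u_n$ converges to a solution $v\in W^{1,\gamma r}_{loc}\cap L^1_\sigma$ of $Lv+|\nabla v|^\gamma=0$. By Proposition 2, $\nabla u_n\to0$ in $L^\gamma_{loc}$. Hence $Lu_n\to0$ in $L^1_{loc}$.

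Evaluating (2) at the origin gives
$$1\le\int k_1|\nabla u_n|+\int|\mathcal K||Lu_n|.$$
By (12), the annulus $2^j\le|x|<2^{j+1}$ contributes at most $C\min(2^{j(\sigma-1)},2^{-j})$, which is summable over $j\in\mathbb Z$. Each contribution tends to zero as $n\to\infty$. This is a contradiction.

The $L^q$ bound follows by choosing $p<q$ and applying the maximal theorem. ∎

## 4. The parabolic equation: passing to smaller scales

Assume $q\ge q_P$. Fix $p$ with
$$q_P\le p\le q,\qquad1<p<\frac{N+\sigma}{\sigma-1},$$
taking $p<q$ if $q>q_P$. Then $\alpha:=\sigma-(N+\sigma)/p$ lies in $[\beta,1)$. Fix $\kappa\in(\max(\alpha,0),1)$.

In this section $u$ is smooth on $\mathbb T\times[0,T]$ and $f=u_t+Lu+|\nabla u|^\gamma$. We assume $T\le1$ and $0<R\le1$.

### 4.1. A class of errors

For a bounded Borel function $g\ge0$ on $\mathbb T\times(-1,1)$, put
$$\mathcal Gg(t)=\int_{-1}^tP_{t-t'}g(t')\,dt',\qquad\|g\|_*=\sup_{S\subset(-1,1)}|S|^{1/p-1}\int_S\|g(t')\|_p\,dt'.$$
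This is the $L^{p,\infty}_tL^p_x$ norm, and $\|g\|_*\le\|g\|_p$. By (6) and the weak-type Hardy–Littlewood–Sobolev inequality,
$$\big\||\nabla\mathcal Gg|^\gamma\big\|_*\le C\|g\|_*^\gamma.\tag{13}$$
Define also the weighted norm
$$\|g\|_{t,R}=\Big\|1_{\{t'<t\}}\Big(1+\frac{t-t'}{R^\sigma}\Big)^{\kappa/\sigma}g(t')\Big\|_* .$$

Let $\mathcal E_{t,R}(B,\delta)$ be the set of $v\in C(\mathbb T)$ such that $|v|\le B+\mathcal Gg(t)$ for some such $g$ with $\|g\|_{t,R}\le\delta$. This set is convex, symmetric and invariant under translations in $x$. Its uniform closure lies in $\mathcal E_{t,R}(B',\delta)$ for every $B'>B$. For $0<\lambda\le1$,
$$\mathcal E_{t,\lambda R}(B,\delta)\subset\mathcal E_{t,R}(B,\delta)\subset\mathcal E_{t,\lambda R}(B,\lambda^{-\kappa}\delta).\tag{14}$$

By (3), the rearrangement inequality and $\kappa>\alpha$,
$$\|P_{2R^\sigma}\mathcal Gg(t)\|_\infty\le C\|g\|_{t,R}\int_0^\infty a^{-\frac1p}(R^\sigma+a)^{-\frac N{\sigma p}}\Big(1+\frac a{R^\sigma}\Big)^{-\frac\kappa\sigma}da\le CR^\alpha\|g\|_{t,R}.$$
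Also $\chi_R+R|\nabla k_{R^\sigma}|\le Ck_{2R^\sigma}$ and $R^\alpha\le R^\beta$. Therefore
$$\|\chi_R*v\|_\infty+R\|\nabla P_{R^\sigma}v\|_\infty\le C(B+\delta R^\beta)\qquad\text{for }v\in\mathcal E_{t,R}(B,\delta).\tag{15}$$

### 4.2. Comparison

In the next two lemmas, $0\le t_0<t_1\le T$ and $\tau=t_1-t_0\le R^\sigma$.

**Lemma 3.** For each $K\ge1$ there is $\delta_0>0$ such that the following holds for $0<\delta\le\delta_0$. Let $z$ be smooth and satisfy
$$z_t+Lz\le F+K|\nabla z|^\gamma+b\quad\text{on }\mathbb T\times(t_0,t_1),$$
where $b\ge0$ is constant, $F\ge0$ is bounded and $\|F\|_p\le2\delta$. If $z(t_0)\in\mathcal E_{t_0,R}(B,\delta)$, then $z(t_1)^+\in\mathcal E_{t_1,R}(B+b\tau,8\delta)$.

*Proof.* Let $g$ correspond to $z(t_0)$, and set $g=0$ after $t_0$. Extend $F$ by zero and put $\Lambda=\|\nabla z\|_\infty$. Starting from $e=0$, iterate the map
$$e\mapsto1_{(t_0,t_1)}K\min\big(|\nabla\mathcal G(g+F+e)|,\Lambda\big)^\gamma.$$
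The truncated nonlinearity is Lipschitz, and $\|\nabla k_t\|_1=Ct^{-1/\sigma}$ is integrable at $0$. So this Volterra iteration converges uniformly to a bounded fixed point $e$. If $CK(4\delta)^\gamma\le\delta$, then (13) shows that every iterate, and hence $e$, has $\|\cdot\|_*\le\delta$.

The function $w=\mathcal G(g+F+e)$ and its gradient are continuous. The function $y=z-w-B-b(t-t_0)$ satisfies $y(t_0)\le0$ and $y_t+Ly\le K\gamma\Lambda^{\gamma-1}|\nabla y|$. Hence $y\le0$. Finally, $\tau\le R^\sigma$ gives
$$\|g+F+e\|_{t_1,R}\le2\big(\|g\|_{t_0,R}+\|F\|_*+\|e\|_*\big)\le8\delta.\qquad∎$$

**Lemma 4.** There are $\delta_0,\eta_0>0$ with the following property. Let $\delta\le\delta_0$. Suppose $u(t_0)-\phi\in\mathcal E_{t_0,R}(B,\delta)$, where $\phi\in C^\infty(\mathbb T)$ and $\|\nabla\phi\|_\infty\le A$.

(a) If $\|f\|_p\le\delta$, then $u(t_1)-P_\tau\phi\in\mathcal E_{t_1,R}\big(C(B+\tau A^\gamma),C\delta\big)$.

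(b) If $0<\eta\le\eta_0$ and $\|f\|_p\le\eta\delta$, then for every $h\in\mathbb R^N$,
$$u(\cdot+h,t_1)-u(\cdot,t_1)\in\mathcal E_{t_1,\eta R}\Big(C\eta\Big[B+\tau A^\gamma+\tau\Big|\frac h{\eta\tau}\Big|^{\gamma'}\Big],\ \delta\Big).$$
The constant $C$ does not depend on $\eta$.

*Proof.* Put $\Phi(t)=P_{t-t_0}\phi$, so that $|\nabla\Phi|\le A$. The functions $z=\pm(u-\Phi)$ satisfy $z_t+Lz\le|f|+2^\gamma(|\nabla z|^\gamma+A^\gamma)$. Lemma 3 gives (a).

For (b), let $\eta\le1/2$, $\mu=1-\eta$ and $\xi(t)=(t-t_0)h/\tau$. Define
$$z(x,t)=\frac{\mu u(x+\xi(t),t)-u(x,t)}\eta+\Phi(x,t).$$
Then $z(t_0)=\phi-u(t_0)$. With $Y=\nabla u(x+\xi,t)$ and $Z=\nabla\Phi-\nabla z$, we have $\nabla u(x,t)=\mu Y+\eta Z$. Hence
$$\eta(z_t+Lz)=\mu f(x+\xi,t)-f(x,t)+\mu\,\xi'\cdot Y-\mu|Y|^\gamma+|\mu Y+\eta Z|^\gamma.$$
By convexity, with $c=c(\gamma)>0$,
$$|\mu Y+\eta Z|^\gamma\le(1-\tfrac\eta2)^{1-\gamma}\mu^\gamma|Y|^\gamma+\tfrac\eta2|2Z|^\gamma\le(\mu-c\eta)|Y|^\gamma+C\eta|Z|^\gamma.$$
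Divide by $\eta$ and use Young's inequality to absorb the term linear in $Y$:
$$z_t+Lz\le\frac{|f(x+\xi,t)|+|f(x,t)|}\eta+C|\nabla z|^\gamma+CA^\gamma+C\Big|\frac h{\eta\tau}\Big|^{\gamma'}.$$
So Lemma 3 applies, with $K$ independent of $\eta$. At time $t_1$,
$$\mu\,\big(u(x+h)-u(x)\big)=\eta z(x)+\eta(u-\Phi)(x).$$
Lemma 3 and part (a) bound the right side from above. The lower bound follows by using $-h$ and translating.

Thus the difference belongs to $\mathcal E_{t_1,R}(B',C\eta\delta)$, where $B'$ is the quantity in the statement. By (14) it belongs to $\mathcal E_{t_1,\eta R}(B',C\eta^{1-\kappa}\delta)$. Choose $\eta_0$ so that $C\eta_0^{1-\kappa}\le1$. ∎

### 4.3. Iteration

Call $u$ **$(R,a,\delta)$-flat at time $t$** if there is $\phi\in C^\infty(\mathbb T)$ with
$$\|\nabla\phi\|_\infty\le aR^{-\theta},\qquad u(t)-\phi\in\mathcal E_{t,R}(aR^\beta,\delta).$$
The number $a$ may be large. By (15) and (14), flatness implies
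$$\|\nabla P_{R^\sigma}u(t)\|_\infty\le C(a+\delta)R^{-\theta},\tag{16}$$
$$u\text{ is }(\lambda R,\,a/\lambda,\,\delta/\lambda)\text{-flat at time }t\qquad(0<\lambda\le1).\tag{17}$$

**Proposition 5.** For every $\varepsilon>0$ there is $\delta_1=\delta_1(\varepsilon)\in(0,\delta_0]$, and for every $a\ge1$ there is $c(\varepsilon,a)\in(0,1)$, such that the following holds. Suppose $\|f\|_p\le\delta_1$, and $u$ is $(R,a,\delta_1)$-flat at every time in $[t-R^\sigma/2,t]\subset[0,T]$. Then, with $r_0=c(\varepsilon,a)R$,
$$\|\nabla P_{r^\sigma}u(t)\|_\infty\le\varepsilon r^{-\theta}\qquad(0<r\le r_0),\tag{18}$$
$$|\nabla u(t)|^\gamma\le C\varepsilon^{\gamma-1}\mathcal M(Lu(t))+C|\nabla P_{r_0^\sigma}u(t)|^\gamma.\tag{19}$$

*Proof.* Take $\eta\le\eta_0$ small enough that $\delta:=\eta^\theta\le\delta_0$. Put $\delta_1=\eta\delta/4$.

**One step.** Suppose $u$ is $(\rho,b,\delta)$-flat at time $t_0$, with $b\ge1$. We claim that it is $(\eta\rho,C_1\eta^\theta b,\delta)$-flat at $t_1=t_0+b^{1-\gamma}\rho^\sigma$, where $C_1$ does not depend on $\eta$.

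Put $A=b\rho^{-\theta}$, $B=A\rho$ and $r=\eta\rho$. Then $\tau=\rho A^{1-\gamma}\le\rho^\sigma$. Lemma 4(b) gives
$$D_h:=u(\cdot+h,t_1)-u(\cdot,t_1)\in\mathcal E_{t_1,r}(CAr,\delta)\qquad(|h|\le2r).$$
Let $\phi'=\chi_r*\chi_r*u(t_1)$. The function $\phi'-u(t_1)$ is a uniform limit of convex combinations of these $D_h$. So it lies in $\mathcal E_{t_1,r}(2CAr,\delta)$. Moreover,
$$\nabla\phi'=\int\nabla\chi_r(h)\,(\chi_r*D_{-h})\,dh.$$
By (15), $\|\nabla\phi'\|_\infty\le C(A+\delta r^{-\theta})\le CA$, because $\delta r^{-\theta}=\rho^{-\theta}\le A$. Since $A=\eta^\theta b\,r^{-\theta}$, the claim follows.

**Many steps.** Fix $\eta$ so that $C_1\eta^\theta\le1/2$ and $C(C_1+1)\eta^\theta\le\varepsilon$, where $C$ is the constant in (16). Write $r\le R/4$ as $r=\eta^k\rho_0$ with $\rho_0\in(\eta R/4,R/4]$. By (17), $u$ is $(\rho_0,b_0,\delta)$-flat throughout $[t-R^\sigma/2,t]$, with $b_0=4a/\eta$.

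Apply the claim $k$ times, with $\rho_j=\eta^j\rho_0$ and $b_j=\max(1,2^{-j}b_0)$. The total time used is at most $2\rho_0^\sigma\le R^\sigma/2$, so we can choose the starting time to finish at $t$. If $r\le c(\varepsilon,a)R$ with $c(\varepsilon,a)$ small, then $k$ is so large that $b_{k-1}=1$. In that case $u$ is $(r,C_1\eta^\theta,\delta)$-flat at time $t$, and (16) gives (18).

For (19), apply (1) at each point $x$ with
$$r=\min\Big(r_0,\ \big(\varepsilon/\mathcal M(Lu(t))(x)\big)^{1/(\gamma\theta)}\Big),$$
and use (18) when $r<r_0$. ∎

## 5. The parabolic estimates

### 5.1. A bound independent of the initial datum

**Proposition 6.** There is $\delta_2>0$, independent of $T\le1$, such that $\|f\|_p\le\delta_2$ implies
$$\big\||Lu|+|\nabla u|^\gamma\big\|_{L^q(\mathbb T\times(3T/4,T))}\le C(T)\,(1+\|f\|_q).$$

*Proof.* Let $\varepsilon$ be a small constant, fixed below. Put $\delta_1=\delta_1(\varepsilon)$ and $R=(T/2)^{1/\sigma}$. Define the bounded function
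$$D(t)=\inf\{B\ge0:\ u(t)-\bar u(t)\in\mathcal E_{t,R}(B,\delta_1)\}.$$
Assume $\|f\|_p\le\eta\delta_1$. Apply Lemma 4(b) on $[t/2,t]$ with $\phi=\bar u(t/2)$ and $A=0$, and average over $h\in[0,1]^N$. This gives
$$D(t)\le C\eta D(t/2)+C(\eta)\,t^{1-\gamma'}.$$
Fix $\eta\le\eta_0$ with $C\eta2^{\gamma'-1}\le1/2$, and set $\delta_2=\eta\delta_1$. Then $\sup_t t^{\gamma'-1}D(t)\le C$.

So $u$ is $(R,C(T),\delta_1)$-flat at all times $t\ge T/4$. Proposition 5 gives
$$|\nabla u|^\gamma\le C\varepsilon^{\gamma-1}\mathcal M(Lu)+C(T,\varepsilon)\qquad(t\ge T/2).\tag{20}$$
Let $\varphi(t)=(t-T/2)_+^{\gamma'}$, so that $\varphi'=\gamma'\varphi^{1/\gamma}$. Apply (4) to $\varphi\,(u-\bar u)$. Using Poincaré's inequality and $\varphi^{1/\gamma}|\nabla u|\le1+\varphi|\nabla u|^\gamma$, we get
$$\|\varphi Lu\|_q\le C\big(1+\|f\|_q+\|\varphi|\nabla u|^\gamma\|_q\big).$$
Insert (20) and use the maximal theorem. For $\varepsilon$ small, independently of $T$, the term containing $\varphi Lu$ is absorbed. Then (20) also bounds the gradient term. ∎

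### 5.2. Proof of (P$_q$) for $q>q_P$

Let $\|f\|_q+[u(0)]_q\le M$, and put $X(t)=\|\nabla u\|_{L^{\gamma q}(\mathbb T\times(0,t))}$. By (7), for $t\le1$,
$$X(t)\le CM+Ct^\vartheta\big(M+X(t)^\gamma\big),\qquad\vartheta>0.$$
Since $X$ is continuous and $X(0)=0$, we get $X(t)\le CM+1$ up to a time $t_*(M)\in(0,1]$.

Since $p<q$, we may decrease $t_*$ so that $\|f\|_p\le\delta_2$ on every time interval of length $t_*$. If $T>t_*$, cover $[t_*,T]$ by last quarters of such intervals and apply Proposition 6. This bounds $\||\nabla u|^\gamma\|_q$, and (4) bounds the other two norms. ∎

### 5.3. Proof of (P$_q$) for $q=q_P$ and $\gamma\ge\sigma$

Here $p=q$, and
$$1-\frac1q-\frac N{\sigma q}=\frac\beta\sigma\ge0.$$

It suffices to find $\delta>0$, **independent of $M$**, such that
$$T\le1,\quad\|f\|_q\le\delta,\quad[u(0)]_q\le M\quad\Longrightarrow\quad\|u_t+Lu\|_q\le C_M.\tag{21}$$
Indeed, a general interval $[0,T]$ splits into at most $1+T+(\|f\|_q/\delta)^q$ intervals of length at most $1$ on which the norm of $f$ is at most $\delta$. By (4), the bound (21) on one interval controls the trace seminorm at the start of the next.

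We will choose $\varepsilon$ small, and then $\delta$ small in terms of $\varepsilon$. Constants $C_M$ may depend on $M,\varepsilon,\delta$. Constants $C$ depend on none of them. Write $u_0=u(0)$.

**Step 1: the initial datum is small at most scales.** We claim there is a set $\mathcal B\subset(0,T]$ with $\int_{\mathcal B}dt/t\le C_M$ such that, for $R=t^{1/\sigma}$,
$$\text{at time }0,\quad u\text{ is }\begin{cases}(R,C_M,C\delta)\text{-flat}&\text{for every }t\in(0,T],\\ (R,C\delta,C\delta)\text{-flat}&\text{for }t\notin\mathcal B.\end{cases}\tag{22}$$

Put $\omega(a)=a^{1/q}\|LP_au_0\|_q$. Then $\int_0^\infty\omega^q\,da/a\le M^q$. Since $\|LP_au_0\|_q$ is nonincreasing in $a$, also $\omega\le M$. The set $S=\{\omega>\delta\}$ satisfies $\int_Sda/a\le(M/\delta)^q$.

Take $\phi=P_{2t}u_0$. By (5), $\nabla\phi=2\int_t^\infty\nabla P_a(LP_au_0)\,da$. So (3) gives
$$R^\theta\|\nabla\phi\|_\infty\le C\omega_1(t),\qquad\omega_1(t):=\int_t^\infty(t/a)^{\theta/\sigma}\omega(a)\frac{da}a.$$
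Young's convolution inequality gives $\omega_1\le CM$ and $\int_0^\infty\omega_1^q\,dt/t\le CM^q$.

Again by (5), $|u_0-\phi|\le\mathcal Gg(0)+\psi$, where
$$g(-a)=2|LP_au_0|\,1_{(0,t)\setminus S}(a),\qquad\psi=2\int_{S\cap(0,t)}P_a|LP_au_0|\,da.$$
We have $\|g(-a)\|_q\le2\delta a^{-1/q}$, so $\|g\|_{0,R}\le C\delta$. Since $\beta\ge0$, (3) gives
$$\|\psi\|_\infty\le C\int_{S\cap(0,t)}a^{\beta/\sigma}\omega(a)\frac{da}a\le C_MR^\beta.$$
This proves the first line of (22).

For the second line, let $\Lambda>1$ and define
$$\mathcal B=\{t:\omega_1(t)>\delta\}\cup\{t:\omega(t/\Lambda)>\Lambda^{-1/q}\delta\}.$$
Then $\int_{\mathcal B}dt/t\le C\Lambda(M/\delta)^q$. If $t\notin\mathcal B$, monotonicity of $\|LP_au_0\|_q$ shows that $S\cap(t/\Lambda,t)$ is empty.

For such $t$ and for $b\in(t/\Lambda,t)$, put $\psi^b(x)=\sup_{|z|\le b^{1/\sigma}}\psi(x+z)$. Positivity of $k_1$ gives $\psi\le CP_b\psi^b$. For $a\le b$ and $h\ge0$, we have $(P_ah)^q\le P_a(h^q)$ and
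$$\int\sup_{|z|\le b^{1/\sigma}}k_a(y+z)\,dy\le C(b/a)^{N/\sigma}.$$
Therefore
$$\|\psi^b\|_q\le C\int_{S\cap(0,b)}\Big(\frac ba\Big)^{\frac N{\sigma q}}\|LP_au_0\|_q\,da=Cb^{\frac N{\sigma q}}\int_{S\cap(0,b)}a^{\beta/\sigma}\omega(a)\frac{da}a\le C_Mb^{1-1/q},$$
with $C_M$ independent of $\Lambda$. Averaging over $b$ gives
$$\psi\le\frac C{\log\Lambda}\int_{t/\Lambda}^tP_b\psi^b\,\frac{db}b=\mathcal G\tilde g(0),\qquad\|\tilde g(-b)\|_q\le\frac{C_M}{\log\Lambda}\,b^{-1/q}.$$
Choose $\Lambda=\Lambda(M,\delta)$ so large that $\|\tilde g\|_{0,R}\le\delta$. This completes the proof of (22).

**Step 2: a linear inequality.** For small $\delta$, Lemma 4(a) shows that (22), with new constants, holds at every time in $[0,t]$. Take $\delta$ so small that $C\delta\le\min(1,\delta_1(\varepsilon))$.

Proposition 5 now applies. Its radius $r_0$ is $r=c(\varepsilon,1)R$ if $t\notin\mathcal B$, and $r=c(\varepsilon,C_M)R$ if $t\in\mathcal B$. Put $W=\nabla P_{r^\sigma}u(t)$. Using (16) and (17) in the first case and (18) in the second, we get
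$$r^{-1}\|W\|_\infty^{\gamma-1}\le\frac{C(\varepsilon)\delta^{\gamma-1}+C_M1_{\mathcal B}(t)}t.$$
Decrease $\delta$ so that $C(\varepsilon)\delta^{\gamma-1}\le\varepsilon^{\gamma-1}$.

Let $G=u_t+Lu=f-|\nabla u|^\gamma$. Write $W=W_0+W_1$ with $W_0=P_{r^\sigma}\nabla P_tu_0$. Duhamel's formula gives $\|W_1\|_q\le Cr^{-1}\int_0^t\|G(a)\|_q\,da$. At each point $|W|\le2|W_0|$ or $|W|\le2|W_1|$, so
$$|W|^\gamma\le2^\gamma|W_0|^\gamma+2\|W\|_\infty^{\gamma-1}|W_1|.$$
Thus (19) yields
$$\begin{aligned}\|G(t)\|_q\le{}&\|f(t)\|_q+C\varepsilon^{\gamma-1}\|Lu(t)\|_q+C\|\nabla P_tu_0\|_{\gamma q}^\gamma\\&+\big(C\varepsilon^{\gamma-1}+C_M1_{\mathcal B}(t)\big)\frac1t\int_0^t\|G(a)\|_q\,da.\end{aligned}$$

**Step 3: conclusion.** Put $Y(t)=\int_0^t\|G(a)\|_q^q\,da$. Raise the last inequality to the power $q$ and integrate in time. Use (4) for $Lu$ and (7) for $\nabla P_tu_0$. For the averaged term, use Hardy's inequality on the part with the small coefficient and Hölder's inequality on the part supported in $\mathcal B$. We obtain
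$$Y(t)\le C_M+C\varepsilon^{(\gamma-1)q}\,Y(t)+C_M\int_0^t1_{\mathcal B}(a)\,Y(a)\frac{da}a.$$
Fix $\varepsilon$ so that $C\varepsilon^{(\gamma-1)q}\le1/2$. This choice, and hence that of $\delta$, is independent of $M$. Since $\int_{\mathcal B}da/a\le C_M$, Gronwall's lemma proves (21). ∎

### 5.4. Proof of Theorem A(3)

By §6, we may assume that $q$ is as in §5.2 or §5.3. Divide $(0,\min(t_0,1))$ into $n$ equal intervals. If $n$ is large in terms of $\|f\|_q$, then $\|f\|_p\le\delta_2$ on at least one of them.

Proposition 6 gives a time $t_1\le t_0$ at which $\|Lu(t_1)\|_q$ is bounded in terms of $t_0$ and $\|f\|_q$. The semigroup decays exponentially on functions of mean zero, so $[u(t_1)]_q\le C\|Lu(t_1)\|_q$. Now apply §5.2 or §5.3 on $(t_1,T)$. The bounds there are uniform over intervals of length at most $T$. ∎

## 6. Counterexamples

Fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$.

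### 6.1. (E$_q$) fails for $q=q_E>1$

We adapt the example of [5]. Here $\sigma-N<\beta<1$. Let $U=|x|^\beta/\beta$, or $U=\log|x|$ if $\beta=0$. The Fourier transform formula for homogeneous functions gives $LU=-k|x|^{-\gamma\theta}$ in distributions, where
$$k=2^{\sigma-1}\frac{\Gamma(\frac{N+\beta}2)\,\Gamma(\frac{\sigma-\beta}2)}{\Gamma(\frac{N+\beta-\sigma}2)\,\Gamma(1-\frac\beta2)}>0.$$
So $V=k^{1/(\gamma-1)}U$ solves $LV+|\nabla V|^\gamma=0$. For $V_\rho=\chi_\rho*V$, homogeneity and the mean value theorem give
$$\big|LV_\rho+|\nabla V_\rho|^\gamma\big|=\big||\chi_\rho*\nabla V|^\gamma-\chi_\rho*|\nabla V|^\gamma\big|\le C\rho(\rho+|x|)^{-\gamma\theta-1}.$$
The right side is bounded in $L^{q_E}$, uniformly in $\rho$.

Let $u_\rho$ be the periodization of $\zeta(8x)V_\rho$. On $B_{1/16}$, $L(u_\rho-V_\rho)$ is bounded uniformly as $\rho\to0$. On the rest of the unit cube, $Lu_\rho$ and $\nabla u_\rho$ are uniformly bounded. So the sources of $u_\rho$ are bounded in $L^{q_E}(\mathbb T)$. But $|\nabla V|^{\gamma q_E}=c|x|^{-N}$, and Fatou's lemma gives $\||\nabla u_\rho|^\gamma\|_{q_E}\to\infty$.

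### 6.2. (E$_q$) fails for $1<q<q_E$

For each $F\in C^\infty(\mathbb T)$ there are $v\in C^2(\mathbb T)$ and a constant $\lambda(F)$ with
$$Lv+|\nabla v|^\gamma+F=\lambda(F).$$
To see this, let $\Pi$ remove the mean, and consider the compact map $\mathcal Tv=-L^{-1}\Pi(F+|\nabla v|^\gamma)$ on $C^1(\mathbb T)$. A solution of $v=\tau\mathcal Tv$ with $0<\tau\le1$ is $C^2$, by the Hölder bootstrap in Proposition 2. It solves the equation with diffusion $\tau^{-1}L$ and some constant $\lambda$. Evaluating at the extrema of $v$ gives $\min F\le\lambda\le\max F$. Theorem B then bounds $\nabla v$ uniformly in $\tau$, so Schaefer's fixed point theorem applies.

Evaluating at the extrema of the difference of two solutions gives $|\lambda(F)-\lambda(\tilde F)|\le\|F-\tilde F\|_\infty$. Also $\lambda(0)=0$.

Let $F$ be the periodization of $k\rho^{-\gamma\theta}\zeta(x/\rho)$, with $k\ge0$ and $\rho<1/4$. Lemma 1 on $B_\rho$ gives
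$$k\rho^{-\gamma\theta}\le C\big(\lambda(F)+\rho^{-\gamma\theta}\big).$$
Hence $\lambda(F)\ge1$ when $k=2C$. Given an integer $n\ge1$, continuity provides $k\le2C$ with $\lambda(F)=n^{-\gamma\theta}$. Since $q<q_E$, we may take $\rho$ so small that $n^{\gamma\theta}\|F\|_q\le1/n$.

The periodic function $u_n(x)=n^{-\beta}v(nx)$ has source $f_n=1-n^{\gamma\theta}F(nx)$, and $f_n\to1$ in $L^q$. Suppose (E$_q$) holds. Then $Lu_n$ is bounded in $L^q$, and $\nabla u_n$ is bounded in $L^{\gamma q}$. Rescaling the inequality $\|\nabla v\|_q\le C\|Lv\|_q$ gives
$$\|\nabla u_n\|_q\le Cn^{1-\sigma}\|Lu_n\|_q\to0.$$
By interpolation, $\nabla u_n\to0$ in $L^\gamma$. This contradicts $\int_{\mathbb T}|\nabla u_n|^\gamma=\int_{\mathbb T}f_n\to1$.

### 6.3. (P$_q$) fails for $1<q<q_P$

For large $R$, define on $\mathbb R^N\times\mathbb R$
$$U_R(x,t)=\begin{cases}\min\big(1,(R-t-|x|)_+\big),&t\ge0,\\[2pt] \min\big(1,(R-|x|)_+/(1+|t|)\big),&t<0.\end{cases}$$
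For $t>0$ we have $\partial_tU_R+|\nabla U_R|^\gamma=0$ almost everywhere, and $\iint|\nabla U_R|^{\gamma q}\ge cR^N$.

For $t<0$, the function $\partial_tU_R+|\nabla U_R|^\gamma$ is bounded by $2/(1+|t|)$. Its spatial support has measure at most $CR^N\min(1,(1+|t|)/R)$. Since $q>1$, dominated convergence gives
$$\iint\big|\partial_tU_R+|\nabla U_R|^\gamma\big|^q=o(R^N).$$

Fix $\Lambda$ and take $R$ large. Approximate $U_R$ in $W^{1,q}\cap W^{1,\gamma q}(\mathbb R^{N+1})$ by a test function $U$. Then replace $U$ by $\lambda U(x,\lambda^{\gamma-1}t)$ with $\lambda$ large. This multiplies the first-order terms by $\lambda^\gamma$ and $LU$ only by $\lambda$. After a time translation we obtain $U\in C_c^\infty(\mathbb R^N\times(0,\infty))$ with
$$\||\nabla U|^\gamma\|_q>\Lambda\|F\|_q,\qquad F:=U_t+LU+|\nabla U|^\gamma.$$
Here $F\ne0$, because $\iint F=\iint|\nabla U|^\gamma>0$.

Let $U^\ell$ be the periodization of $U$ with period $\ell$ in space and $\ell^\sigma$ in time. On a period cell, the other copies change the source by $O(\ell^{-N-\sigma})$, and only during a fixed bounded time interval. So the $L^q$ norm of the source on a cell tends to $\|F\|_q$ as $\ell\to\infty$.

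For an integer $n$, define $\ell$ by
$$n^{\gamma\theta q}\,\ell^{\gamma\theta q-N-\sigma}\,\|F\|_q^q=1.$$
Since $q<q_P$, we have $\ell\to\infty$ as $n\to\infty$. The function
$$u_n(x,t)=(n\ell)^{-\beta}\,U^\ell\big(n\ell x,(n\ell)^\sigma t\big)$$
has period $1/n$ in space and $n^{-\sigma}$ in time, and $u_n(0)=0$. On $\mathbb T\times(0,T)$ its source satisfies $\|f_n\|_q^q\to T$, while
$$\liminf_{n\to\infty}\||\nabla u_n|^\gamma\|_q^q\ge\Lambda^qT.$$
Since $\Lambda$ is arbitrary, (P$_q$) fails.

### 6.4. (P$_q$) fails for $q=q_P>1$ and $\gamma<\sigma$

Now $\beta<0$. Let $B=k\rho^\beta$, and let $v_0$ be the periodization of $B\zeta(x/\rho)$. Solve
$$v_t+Lv=|\nabla v|^\gamma,\qquad v(0)=v_0.$$
A global solution with continuous gradient exists. Indeed, truncate the nonlinearity at $\|\nabla v_0\|_\infty$ and iterate as in Lemma 3. The maximum principle, applied to $v(\cdot+h)-v$, shows that the truncation is inactive. It also gives $0\le v\le B$.

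Choose $m\in(1/\sigma,1/\gamma)$, and put
$$R(t)=\rho\Big(1+\frac t{c\rho^\sigma}\Big)^m,\qquad z(t)=\int_{\mathbb R^N}v(t)\,\chi_{R(t)}.$$
Then $z(0)=B$. Since $\partial_t\chi_R=-(R'/R)\operatorname{div}(x\chi_R)$, testing the equation gives
$$z'\ge\int|\nabla v|^\gamma\chi_R-R'\int|\nabla v|\chi_R-CBR^{-\sigma}\ge-(R')^{\gamma'}-CBR^{-\sigma}.$$
The choice of $m$ makes both terms integrable on $(0,\infty)$, and
$$z(t)\ge B-CcB-C(c)\rho^\beta.$$
Fix $c$ small and then $k$ large, both independent of $\rho$, so that $z\ge B/2$ at all times.

As $\rho\to0$ we have $R(T/2)\to\infty$, because $m\sigma>1$. Since $v$ is periodic and nonnegative, it follows that $\bar v(T/2)\ge B/C$. On the other hand, $\bar v_0\le C\rho^NB$. Hence
$$\int_0^{T/2}\!\!\int_{\mathbb T}|\nabla v|^\gamma=\bar v(T/2)-\bar v_0\to\infty.$$

Finally, put $u=-t\rho^{-\sigma}v_0$ for $t\le\rho^\sigma$, and $u(t)=-v(t-\rho^\sigma)$ afterwards. This is a strong solution with $u(0)=0$. Its source vanishes for $t>\rho^\sigma$, and by scaling
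$$\|f\|_{q_P}\le C\rho^{-\gamma\theta+(N+\sigma)/q_P}=C.$$
Yet $|\nabla u|^\gamma$ is unbounded even in $L^1(\mathbb T\times(0,T))$ as $\rho\to0$. So (P$_{q_P}$) fails.

This completes the proof of Theorem A. ∎

## References

1. A. Biswas, A. Quaas, E. Topp, *Nonlocal Liouville theorems with gradient nonlinearity*, arXiv:2407.16147.
2. K. Bogdan, T. Jakubowski, *Estimates of heat kernel of fractional Laplacian perturbed by gradient operators*, Comm. Math. Phys. 271 (2007).
3. A. Ciomaga, T. M. Lê, O. Ley, E. Topp, *Improved regularity for nonlocal Hamilton–Jacobi equations with superlinear Hamiltonians*, arXiv:2609.16918.
4. M. Cirant, *On the improvement of Hölder seminorms in superquadratic Hamilton–Jacobi equations*, arXiv:2208.00082.
5. M. Cirant, A. Goffi, *On the problem of maximal $L^q$-regularity for viscous Hamilton–Jacobi equations*, Arch. Ration. Mech. Anal. 240 (2021); arXiv:2001.11970.
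6. M. Cirant, A. Goffi, *Maximal $L^q$-regularity for parabolic Hamilton–Jacobi equations and applications to Mean Field Games*, Ann. PDE 7 (2021), no. 19.
7. M. Cirant, G. Verzini, *Local Hölder and maximal regularity of solutions of elliptic equations with superquadratic gradient terms*, Adv. Math. 409 (2022).
8. R. Coifman, R. Rochberg, *Another characterization of BMO*, Proc. Amer. Math. Soc. 79 (1980).
9. A. Goffi, *Transport equations with nonlocal diffusion and applications to Hamilton–Jacobi equations*, arXiv:2101.00615.
10. A. Goffi, *On the optimal $L^q$-regularity for viscous Hamilton–Jacobi equations with subquadratic growth in the gradient*, arXiv:2112.02676.
11. L. I. Hedberg, *On certain convolution inequalities*, Proc. Amer. Math. Soc. 36 (1972).
12. F. Kong, *Endpoint maximal regularity for superquadratic Hamilton–Jacobi equations and applications to ergodic mean-field games systems*, arXiv:2608.25066.
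13. F. Kong, X. Zeng, *Maximal regularity and existence for superquadratic parabolic Hamilton–Jacobi equations: the endpoint case*, arXiv:2609.33798.
14. D. Lamberton, *Équations d'évolution linéaires associées à des semi-groupes de contractions dans les espaces $L^p$*, J. Funct. Anal. 72 (1987).
15. P.-L. Lions, *Quelques remarques sur les problèmes elliptiques quasilinéaires du second ordre*, J. Analyse Math. 45 (1985).
16. P. Poláčik, P. Quittner, Ph. Souplet, *Singularity and decay estimates in superlinear problems via Liouville-type theorems, I*, Duke Math. J. 139 (2007).
17. A. Quaas, A. Rodríguez, *Analysis of the attainment of boundary conditions for a nonlocal diffusive Hamilton–Jacobi equation*, arXiv preprint, April 2018.
18. Ph. Souplet, *Gradient blow-up for multidimensional nonlinear parabolic equations with general boundary conditions*, Differential Integral Equations 15 (2002).
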